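\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\m}{\succcurlyeq}
\newcommand{\wm}{\succcurlyeq_{\mathrm w}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathbb F_{\geq0}}
\newcommand{\kp}{\mathbb K_{\geq0}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
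\newcommand{\one}{\bm1}

\begin{document}

\title[Majorization via monotone couplings]{Majorization via monotone couplings for Jack and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Khare and Sahi conjectured that majorization is detected by several positivity properties of differences of normalized Jack and Macdonald polynomials, and they proved this in two variables. McSwiggen and Sahi then obtained the Jack inequality for each real parameter, together with a Macdonald inequality on a lattice. We go further in three directions. First, in any number of variables, a Jack difference of majorization-comparable partitions has nonnegative coefficients as a polynomial in $x_1-x_2,\dots,x_{n-1}-x_n,x_n$, and each coefficient is subtraction-free in the Jack parameter. Second, we find exactly the points at which principally normalized Macdonald polynomials increase with majorization, and exactly those at which they decrease. This yields the Macdonald inequality of Chen--Khare--Sahi on the whole cone $x_{i+1}\leq tx_i$. Third, we disprove their Muirhead semiring conjecture for Macdonald polynomials, in three variables.
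\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the known links between orders on partitions and inequalities for symmetric polynomials, and then describe what is added here.

\subsection{Symmetric function inequalities}

Let $\cP_n$ be the set of partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$, and put $|\lambda|=\sum_i\lambda_i$ and $\one=(1,\dots,1)$. Three partial orders on $\cP_n$ will occur:
\begin{itemize}
\item \textbf{containment}: $\lambda\supseteq\mu$ if $\lambda_i\geq\mu_i$ for all $i$;
\item \textbf{weak majorization}: $\lambda\wm\mu$ if $\lambda_1+\dots+\lambda_k\geq\mu_1+\dots+\mu_k$ for all $k$;
\item \textbf{majorization}: $\lambda\m\mu$ if $\lambda\wm\mu$ and $|\lambda|=|\mu|$.
\end{itemize}
We normalize the Jack polynomials $P_\lambda(x;\tau)$ and the Macdonald polynomials $P_\lambda(x;q,t)$ in $x=(x_1,\dots,x_n)$ by
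\begin{equation}\label{eq:norm}
\Omega_\lambda(x)=\frac{P_\lambda(x;\tau)}{P_\lambda(\one;\tau)},\qquad
\Phi_\lambda(x)=\frac{P_\lambda(x;q,t)}{P_\lambda(t^\delta;q,t)},\qquad
W_\lambda(x)=\frac{P_\lambda(x;q,t)}{P_\lambda(\one;q,t)},
\end{equation}
where $t^\delta=(1,t,\dots,t^{n-1})$. The cone $\fp$ consists of the subtraction-free rational functions of $\tau$. Section~\ref{S:prelim} has the remaining notation.

\subsubsection{Containment and expansion positivity}
For containment, Chen and Sahi proved a statement about coefficients.

\begin{theorem}[{\cite[Theorem 6.1]{CS24}}]\label{thm:CS}
If $\lambda\supseteq\mu$, then $\Omega_\lambda(x+\one)-\Omega_\mu(x+\one)$ is an $\fp$-linear combination of the polynomials $\Omega_\nu(x)$.
\end{theorem}

\subsubsection{Majorization and evaluation positivity}
For majorization, the classical statements concern values. Muirhead \cite{Mui} showed that the normalized monomial symmetric polynomials $M_\lambda=m_\lambda/m_\lambda(\one)$ satisfy $M_\lambda\geq M_\mu$ on $[0,\infty)^n$ when $\lambda\m\mu$. Cuttler, Greene and Skandera \cite{CGS} treated elementary symmetric polynomials and power sums. They conjectured the Schur case, which was proved by Sra \cite{Sra16} and by Ait-Haddou and Mazure \cite{AM}. Khare and Tao \cite{KT} found the counterpart for weak majorization, and McSwiggen and Novak \cite{MN} the extension to spherical functions.

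Following \cite{MN,CS24}, Chen, Khare and Sahi \cite{CKS} formulated conjectures for Jack and Macdonald polynomials. Their Conjectures~1 and~2 characterize majorization and weak majorization by positivity of Jack differences, with $\tau$ either real or an indeterminate. Their Conjecture~5 includes the assertion
\begin{equation}\label{eq:CKS}
\lambda\m\mu\quad\Longrightarrow\quad W_\lambda(x)\geq W_\mu(x)\qquad\text{for } x\in[0,\infty)^n,\ q,t\in(0,1).
\end{equation}
They proved these conjectures for $n=2$ and for $\mu=(1^{|\lambda|})$. The strongest results for general $n$ that we know of are due to McSwiggen and Sahi, and rest on log-convexity in $\lambda$.

\begin{theorem}[{\cite[Theorems 2.1 and 2.5]{MS}}]\label{thm:MS}
Let $\lambda\m\mu$.
\begin{enumerate}
\item For every $\tau=\tau_0\in[0,\infty]$, we have $\Omega_\lambda\geq\Omega_\mu$ on $[0,\infty)^n$.
\item For $q,t\in(0,1)$, we have $\Phi_\lambda\geq\Phi_\mu$ at the lattice points
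\[
(cq^{-k_1},\,cq^{-k_2}t,\,\dots,\,cq^{-k_n}t^{n-1}),\qquad c>0,\quad k_1\geq\dots\geq k_n\text{ integers}.
\]
\end{enumerate}
\end{theorem}

The same paper deduces the weak majorization analogue of (1), and the sequel \cite{MS2} develops the method further. Part (2) does not extend to the whole orthant; see \cite[Example 5.1]{CKS} and \cite{Sra26}.

\subsubsection{Algebraic certificates}
One may ask for an identity that makes such an inequality visible. Given a cone $\mathcal C$ of scalars, the \textbf{Muirhead semiring} $\cM_S(\mathcal C)$ of \cite{CGS} is the set of $\mathcal C$-linear combinations of products whose factors have the form $M_\nu$ or $M_\nu-M_\eta$ with $\nu\m\eta$. Conjectures~3 and~5 of \cite{CKS} predict that Jack and Macdonald differences lie in it.

A second kind of certificate comes from the classical difference substitution
\begin{equation}\label{eq:y}
y_i=x_i-x_{i+1}\quad(1\leq i<n),\qquad y_n=x_n .
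\end{equation}
A symmetric polynomial with nonnegative coefficients in $y_1,\dots,y_n$ is nonnegative on the orthant. As we recall it, this property was conjectured for normalized Schur differences in a lecture of Greene \cite{Gre}, under the name $Y$-positivity.

\subsection{Our work}
We prove the following.
\begin{itemize}
\item Theorems~\ref{thm:jack} and~\ref{thm:jackweak}: for every $n$, majorization and weak majorization are equivalent to \emph{coefficientwise} positivity of Jack differences in the variables \eqref{eq:y}, over $\fp$. This strengthens Theorem~\ref{thm:MS}(1) and gives all parts of Conjectures~1 and~2 of \cite{CKS}.
\item Theorems~\ref{thm:bounds} and~\ref{thm:regions}: two-sided bounds for $\Phi_\lambda/\Phi_\mu$ hold at every positive point. They replace the lattice in Theorem~\ref{thm:MS}(2) by the largest possible set, and also give the exact set on which the inequality is reversed.
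\item Theorem~\ref{thm:W}: for all $n,q,t$, inequality \eqref{eq:CKS} holds on the cone $x_{i+1}\leq tx_i$, where it characterizes majorization. On the rest of the orthant it holds up to an explicit power of $t$.
\item Theorem~\ref{thm:counter}: the Muirhead semiring assertions in Conjecture~5 of \cite{CKS} are false for $n=3$.
\end{itemize}
For $n\geq3$ we do not prove \eqref{eq:CKS} on the whole orthant, and we do not settle the Jack semiring Conjectures~3 and~4 of \cite{CKS}.

Our positive results do not use convexity. Differentiating a Jack polynomial along $\one$ removes a box from its partition, and multiplying a Macdonald polynomial by $x_1+\dots+x_n$ adds one. We show that the resulting random moves on partitions can be coupled so as to preserve majorization. For box removal in the Schur case, this monotonicity is a theorem of Bufetov and Gorin \cite[Theorem 1.4]{BG}, who used it to reprove Thoma's theorem. Our Lemmas~\ref{lem:B} and~\ref{lem:A}(2) are deformations of their Proposition~2.1, and Proposition~\ref{prop:down} follows the pattern of their argument.

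\section{Preliminaries}\label{S:prelim}

Our conventions for symmetric polynomials are those of \cite{Mac,CKS}.

\subsection{Partitions}
Let $\eps_1,\dots,\eps_n$ be the standard basis of $\Z^n$. A pair $(\lambda,\mu)$ in $\cP_n$ is a \textbf{move} if $\lambda-\mu=\eps_j-\eps_k$ with $j<k$. In that case $\lambda-\eps_j=\mu-\eps_k$ and $\lambda+\eps_k=\mu+\eps_j$ are partitions, since they are the entrywise minimum and maximum of $\lambda$ and $\mu$. For $\lambda\m\mu$ put
\[
d(\lambda,\mu)=\tfrac12\sum_i|\lambda_i-\mu_i|.
\]
The following facts are standard.

\begin{lemma}\label{lem:moves}
\leavevmode
\begin{enumerate}
\item If $\lambda\m\mu$, then $\lambda$ and $\mu$ are joined by a chain of $d(\lambda,\mu)$ moves.
\item If $\lambda\wm\mu$, then $\lambda\supseteq\nu\m\mu$ for some $\nu\in\cP_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is \cite[Lemma 6.6]{CS24}. For (1), suppose $\lambda\neq\mu$. Let $k$ be the least index with $\lambda_k<\mu_k$, and $j$ the greatest index below $k$ with $\lambda_j>\mu_j$. Then $\tilde\lambda=\lambda-\eps_j+\eps_k$ agrees with $\mu$ strictly between $j$ and $k$, and $\tilde\lambda_j\geq\mu_j$, $\tilde\lambda_k\leq\mu_k$. So $\tilde\lambda$ is a partition. It majorizes $\mu$, and $d(\tilde\lambda,\mu)=d(\lambda,\mu)-1$.
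\end{proof}

\subsection{Jack polynomials}
The Jack polynomial $P_\lambda(x;\tau)$ is Macdonald's $P_\lambda^{(1/\tau)}(x)$. At $\tau=0,1,\infty$ it becomes $m_\lambda$, $s_\lambda$, $e_{\lambda'}$ respectively. We write $\Omega^{(n)}_\lambda$ when the number of variables matters, and set $z_a(\lambda)=\lambda_a+(n-a)\tau$. We need two known formulas.

The first is the one-box case of the binomial formula \cite{Las,Kan,OO}. With $E=\sum_i\partial/\partial x_i$ and $z=z(\lambda)$,
\begin{equation}\label{eq:E}
E\,\Omega_\lambda=\sum_{a=1}^nB_a(\lambda)\,\Omega_{\lambda-\eps_a},\qquad
B_a(\lambda)=z_a\prod_{b\neq a}\frac{z_a-z_b-\tau}{z_a-z_b}.
\end{equation}
Here $B_a(\lambda)=0$ exactly when $\lambda-\eps_a\notin\cP_n$. Throughout, terms with a zero coefficient are omitted. Evaluating \eqref{eq:E} at $\one$ and using Euler's identity gives $\sum_aB_a(\lambda)=|\lambda|$.

The second follows from stability and the evaluation formula \cite[VI.(10.20)]{Mac}. For $n\geq2$,
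\begin{equation}\label{eq:restrict}
\Omega^{(n)}_\lambda\big|_{x_n=0}=\pi(\lambda)\,\Omega_\lambda^{(n-1)},\qquad
\pi(\lambda)=\prod_{i=1}^n\prod_{c=0}^{\lambda_i-1}\frac{c+(n-i)\tau}{c+(n-i+1)\tau}.
\end{equation}
Both sides are zero when $\lambda_n>0$.

\subsection{Macdonald polynomials}
Let $q,t\in(0,1)$ and $w_a(\lambda)=q^{\lambda_a}t^{n-a}$, so that $w_a\leq tw_{a+1}$. In the principal normalization, the Pieri rule \cite[VI.6]{Mac} reads
\begin{equation}\label{eq:pieri}
e_1(x)\,\Phi_\lambda(x)=\sum_{a=1}^nA_a(\lambda)\,\Phi_{\lambda+\eps_a}(x),\qquad
A_a(\lambda)=\prod_{b\neq a}\frac{tw_a-w_b}{w_a-w_b},
\end{equation}
where $e_1(x)=x_1+\dots+x_n$ and $w=w(\lambda)$. Each factor of $A_a(\lambda)$ is nonnegative, and $A_a(\lambda)=0$ exactly when $\lambda+\eps_a\notin\cP_n$. Evaluating at $t^\delta$ shows that $\sum_aA_a(\lambda)=e_1(t^\delta)$ for every $\lambda$.

We also use the branching rule \cite[VI.(7.13$'$) and VI.6, Example 2]{Mac}:
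\begin{equation}\label{eq:branch}
P_\lambda(x_1,\dots,x_n)=\sum_\mu\psi_{\lambda/\mu}\,x_n^{|\lambda|-|\mu|}P_\mu(x_1,\dots,x_{n-1}).
\end{equation}
The sum is over $\lambda_1\geq\mu_1\geq\lambda_2\geq\dots\geq\mu_{n-1}\geq\lambda_n$, and
\begin{equation}\label{eq:psi}
\psi_{\lambda/\mu}=\prod_{1\leq i\leq j<n}
\frac{f(q^{\mu_i-\mu_j}t^{j-i})\,f(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}
{f(q^{\lambda_i-\mu_j}t^{j-i})\,f(q^{\mu_i-\lambda_{j+1}}t^{j-i})},
\qquad f(u)=\prod_{r\geq0}\frac{1-tuq^r}{1-uq^{r+1}}.
\end{equation}
In particular, the monomial coefficients of $P_\lambda$ are nonnegative, and they extend continuously to $q=0$.

\subsection{The cones of positivity}
As in \cite{CKS}, let $\fp$ be the set of quotients $g/h$ with $g,h\in\Z_{\geq0}[\tau]$ and $h\neq0$. Define $\fp^\R$ in the same way with $\R_{\geq0}$ in place of $\Z_{\geq0}$. Let $\kp$ be the set of elements of $\Q(q,t)$ that are nonnegative on $(0,1)^2$. The formulas above show that $B_a(\lambda)$ and $\pi(\lambda)$ lie in $\fp$.

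Finally, with $y$ as in \eqref{eq:y}, put
\[
\cY_n=\fp[y_1,\dots,y_n]\subset\Q(\tau)[x_1,\dots,x_n].
\]

\section{Jack polynomial differences and coefficientwise positivity}

This section proves the following two theorems. In each, parts (2)--(5) make up the corresponding conjecture of \cite{CKS}, and the equivalence of (3)--(5) was known from \cite{MS,CKS}. The new content is part (1), from which (2) follows.

\begin{theorem}\label{thm:jack}
For any $n$ and $\lambda,\mu\in\cP_n$, the following are equivalent:
\begin{enumerate}
\item $\Omega_\lambda-\Omega_\mu\in\cY_n$.
\item $\Omega_\lambda(x)-\Omega_\mu(x)\in\fp^\R$ for all $x\in[0,\infty)^n$.
\item For every $\tau=\tau_0\in[0,\infty]$, we have $\Omega_\lambda\geq\Omega_\mu$ on $[0,\infty)^n$.
\item For some $\tau=\tau_0\in[0,\infty]$, we have $\Omega_\lambda\geq\Omega_\mu$ on $(0,1)^n\cup(1,\infty)^n$.
\item $\lambda\m\mu$.
\end{enumerate}
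\end{theorem}

\begin{theorem}\label{thm:jackweak}
For any $n$ and $\lambda,\mu\in\cP_n$, put $F(x)=\Omega_\lambda(x+\one)-\Omega_\mu(x+\one)$. The following are equivalent:
\begin{enumerate}
\item $F\in\cY_n$.
\item $F(x)\in\fp^\R$ for all $x\in[0,\infty)^n$.
\item For every $\tau=\tau_0\in[0,\infty]$, we have $F\geq0$ on $[0,\infty)^n$.
\item For some $\tau=\tau_0\in[0,\infty]$, we have $F\geq0$ on $[0,\infty)^n$.
\item $\lambda\wm\mu$.
\end{enumerate}
\end{theorem}

\subsection{The reduction to two operations}
In both theorems $(1)\Rightarrow(2)$ holds by symmetry, because $y_1,\dots,y_n\geq0$ when $x_1\geq\dots\geq x_n\geq0$. The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ are \cite[Theorem 3.4]{CKS}. It remains to prove $(5)\Rightarrow(1)$, for which we use the following test.

\begin{lemma}\label{lem:test}
Let $n\geq2$ and $g\in\Q(\tau)[x_1,\dots,x_n]$. If $g|_{x_n=0}\in\cY_{n-1}$ and $Eg\in\cY_n$, then $g\in\cY_n$.
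\end{lemma}

\begin{proof}
Since $x_i=y_i+\dots+y_n$, the operator $E$ is $\partial/\partial y_n$ in the coordinates $y$. On $x_n=0$, the functions $y_1,\dots,y_{n-1}$ are the coordinates \eqref{eq:y} for $n-1$ variables. So the first hypothesis controls the coefficients of the $y$-monomials free of $y_n$, and the second controls all the others.
\end{proof}

We now check that both operations in Lemma~\ref{lem:test} respect majorization.

\subsection{Removing a box}

\begin{lemma}\label{lem:B}
Let $(\lambda,\mu)$ be a move, with $\lambda-\mu=\eps_j-\eps_k$. Then
\[
B_a(\mu)-B_a(\lambda)\in\fp\quad\text{for } a<j,\qquad
B_a(\lambda)-B_a(\mu)\in\fp\quad\text{for } a>k .
\]
\end{lemma}

\begin{proof}
Let $\kappa=\lambda+\eps_k=\mu+\eps_j$ and $z=z(\kappa)$. Fix $a\neq j,k$, and put $u=z_a-z_j$, $v=z_a-z_k$ and $\phi(s)=(s-\tau)/s$. The products $B_a(\lambda)$ and $B_a(\mu)$ share the factor
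\[
C=z_a\prod_{b\neq a,j,k}\phi(z_a-z_b)\in\fp.
\]
Set $U=u(u+1-\tau)$ and $V=v(v+1-\tau)$. Then $(u-\tau)(u+1)=U-\tau$, and likewise for $v$. Hence
\[
B_a(\mu)-B_a(\lambda)=C\bigl[\phi(u+1)\phi(v)-\phi(u)\phi(v+1)\bigr]
=C\,\frac{\tau\,(v-u)(u+v+1-\tau)}{u(u+1)\,v(v+1)},
\]
because $U(V-\tau)-V(U-\tau)=\tau(V-U)$. In all cases $v-u=z_j-z_k\in\Z_{\geq0}[\tau]$.

If $a<j$, then $u-\tau$ and $v-\tau$ lie in $\Z_{\geq0}[\tau]$, so the right side is in $\fp$.

If $a>k$, then $-u-1=z_j(\mu)-z_a(\mu)$ and $-v-1=z_k(\lambda)-z_a(\lambda)$ are nonzero elements of $\Z_{\geq0}[\tau]$. So the denominator and $-(u+v+1-\tau)$ lie in $\Z_{\geq0}[\tau]$, and the right side is in $-\fp$.
\end{proof}

\begin{proposition}\label{prop:down}
If $\lambda\m\mu$, then $E(\Omega_\lambda-\Omega_\mu)$ is an $\fp$-linear combination of differences $\Omega_\rho-\Omega_\eta$ with $\rho\m\eta$ in $\cP_n$ and $|\rho|=|\lambda|-1$.
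\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moves} we may assume $\lambda-\mu=\eps_j-\eps_k$ with $j<k$. Write $\lambda^a=\lambda-\eps_a$, $\mu^a=\mu-\eps_a$ and $\nu=\lambda^j=\mu^k$. Whenever the vectors involved are partitions,
\[
\lambda^a\m\mu^a\ \text{ for all }a,\qquad \lambda^a\m\nu\ \text{ for }a\geq j,\qquad \nu\m\mu^a\ \text{ for }a\leq k.
\]
Since $\sum_aB_a(\lambda)=\sum_aB_a(\mu)$, formula \eqref{eq:E} gives $E(\Omega_\lambda-\Omega_\mu)=\sum_aS_a$, where
\[
S_a=B_a(\lambda)\,(\Omega_{\lambda^a}-\Omega_\nu)+B_a(\mu)\,(\Omega_\nu-\Omega_{\mu^a}).
\]
For $j\leq a\leq k$ this already has the required form. For the other indices we regroup:
\begin{align*}
S_a&=B_a(\lambda)\,(\Omega_{\lambda^a}-\Omega_{\mu^a})+\bigl(B_a(\mu)-B_a(\lambda)\bigr)(\Omega_\nu-\Omega_{\mu^a})&&(a<j),\\
S_a&=B_a(\mu)\,(\Omega_{\lambda^a}-\Omega_{\mu^a})+\bigl(B_a(\lambda)-B_a(\mu)\bigr)(\Omega_{\lambda^a}-\Omega_\nu)&&(a>k).
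\end{align*}
By Lemma~\ref{lem:B} all coefficients lie in $\fp$. That lemma also shows that in each line the larger of $B_a(\lambda),B_a(\mu)$ is nonzero whenever either coefficient is. So every term with a nonzero coefficient is indexed by partitions.
\end{proof}

\subsection{Removing a variable}

\begin{lemma}\label{lem:pi}
If $\lambda\m\mu$, then $\pi(\lambda)-\pi(\mu)\in\fp$.
\end{lemma}

\begin{proof}
It is enough to treat a move $\lambda=\nu+\eps_j$, $\mu=\nu+\eps_k$. With $z=z(\nu)$, adding a box in row $a$ multiplies $\pi(\nu)$ by $z_a/(z_a+\tau)$. Therefore
\[
\pi(\lambda)-\pi(\mu)=\pi(\nu)\,\frac{\tau\,(z_j-z_k)}{(z_j+\tau)(z_k+\tau)}\in\fp.\qedhere
\]
\end{proof}

\subsection{An example and the proofs}

\begin{example}
For $n=3$, $\lambda=(2,1,0)$ and $\mu=(1,1,1)$,
\[
\Omega_\lambda-\Omega_\mu=\frac{1+2\tau}{6(1+3\tau)}\Bigl(y_1^2y_2+3y_1y_2^2+2y_2^3+2y_3\,(y_1^2+y_1y_2+y_2^2)\Bigr).
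\]
The terms free of $y_3$ are the restriction to $x_3=0$. The coefficient of $y_3$ is a multiple of $\Omega_{(2)}-\Omega_{(1,1)}$, in agreement with Proposition~\ref{prop:down}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
We show by induction on $n+|\lambda|$ that
\begin{equation}\label{eq:claim}
\Omega_\lambda\in\cY_n,\qquad\text{and}\qquad\Omega_\lambda-\Omega_\mu\in\cY_n\ \text{ whenever }\lambda\m\mu .
\end{equation}
Both claims are clear if $n=1$ or $|\lambda|=0$. Otherwise we apply Lemma~\ref{lem:test}.

By \eqref{eq:E}, Proposition~\ref{prop:down} and the inductive hypothesis, $E\Omega_\lambda$ and $E(\Omega_\lambda-\Omega_\mu)$ lie in $\cY_n$. By \eqref{eq:restrict} and the inductive hypothesis, $\Omega_\lambda|_{x_n=0}\in\cY_{n-1}$. If $\mu_n>0$, this polynomial is also the restriction of $\Omega_\lambda-\Omega_\mu$. If $\mu_n=0$, then $\lambda_n=0$ as well, and
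\[
(\Omega_\lambda-\Omega_\mu)\big|_{x_n=0}
=\bigl(\pi(\lambda)-\pi(\mu)\bigr)\,\Omega^{(n-1)}_\lambda+\pi(\mu)\bigl(\Omega^{(n-1)}_\lambda-\Omega^{(n-1)}_\mu\bigr).
\]
This lies in $\cY_{n-1}$ by Lemma~\ref{lem:pi} and the inductive hypothesis. So \eqref{eq:claim} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jackweak}]
Let $\lambda\wm\mu$, and choose $\nu$ with $\lambda\supseteq\nu\m\mu$. By Theorem~\ref{thm:CS} and the first half of \eqref{eq:claim}, we have $\Omega_\lambda(x+\one)-\Omega_\nu(x+\one)\in\cY_n$. The shift $x\mapsto x+\one$ replaces $y_n$ by $y_n+1$ and fixes the other $y_i$, so it preserves $\cY_n$. Thus Theorem~\ref{thm:jack} gives $\Omega_\nu(x+\one)-\Omega_\mu(x+\one)\in\cY_n$. Adding the two differences gives (1).
\end{proof}

\begin{remark}
Specializing $\tau$ shows that normalized monomial, zonal, Schur and elementary differences all have nonnegative coefficients in $y$. The case $\tau=0$ gives $\cM_S(\fp)\subseteq\cY_n$. So Theorem~\ref{thm:jack}(1) lies between Conjecture~3 and Conjecture~1 of \cite{CKS}: it would follow from the former and it implies the latter.
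\end{remark}

\section{Macdonald polynomial differences: the exact regions}

Let $q,t\in(0,1)$ and $n\geq2$. By symmetry it suffices to consider points with $x_1\geq\dots\geq x_n>0$. For such a point set
\[
\xi_i=x_i/t^{i-1}\qquad(1\leq i\leq n).
\]
Our main estimate compares $\Phi_\lambda(x)$ with the single monomial $\xi^\lambda$.

\begin{theorem}\label{thm:bounds}
Let $x_1\geq\dots\geq x_n>0$.
\begin{enumerate}
\item If $\lambda\m\mu$ and $d=d(\lambda,\mu)$, then
\[
\Bigl(\min_{a\leq b}\frac{\xi_a}{\xi_b}\Bigr)^{d}\leq\frac{\Phi_\lambda(x)}{\Phi_\mu(x)}\leq\Bigl(\max_{a\leq b}\frac{\xi_a}{\xi_b}\Bigr)^{d}.
\]
\item If $\lambda\supseteq\mu$ and $d=|\lambda|-|\mu|$, then
\[
\bigl(\min_a\xi_a\bigr)^d\leq\frac{\Phi_\lambda(x)}{\Phi_\mu(x)}\leq\bigl(\max_a\xi_a\bigr)^d .
\]
\end{enumerate}
\end{theorem}

To state the consequences, define the cone
\[
\cO_t=\{x\in(0,\infty)^n: x_{i+1}\leq tx_i\text{ for }1\leq i<n\}.
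\]
The lattice points of Theorem~\ref{thm:MS}(2) fill countably many rays of this cone.

\begin{theorem}\label{thm:regions}
Let $x_1\geq\dots\geq x_n>0$.
\begin{enumerate}
\item $\Phi_\lambda(x)\geq\Phi_\mu(x)$ for all pairs $\lambda\m\mu$ if and only if $x\in\cO_t$.
\item $\Phi_\lambda(x)\leq\Phi_\mu(x)$ for all pairs $\lambda\m\mu$ if and only if $x_{i+1}\geq tx_i$ for $1\leq i<n$.
\item $\Phi_\lambda(x)\geq\Phi_\mu(x)$ for all pairs $\lambda\wm\mu$ if and only if $x\in\cO_t$ and $x_n\geq t^{n-1}$.
\end{enumerate}
\end{theorem}

For $n=2$, parts (1) and (2) confirm, with weak inequalities, the sign pattern observed numerically in \cite[Example 5.1]{CKS}. Part (2) is also what allows us to pass to the normalization at $\one$.

\begin{theorem}\label{thm:W}
For $\lambda,\mu\in\cP_n$, the following are equivalent:
\begin{enumerate}
\item For every $q,t\in(0,1)$, we have $W_\lambda\geq W_\mu$ on $\cO_t$.
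\item For some $q,t\in(0,1)$, we have $W_\lambda\geq W_\mu$ on $\cO_t$.
\item $\lambda\m\mu$.
\end{enumerate}
The same equivalences hold with $\cO_t\cap[1,\infty)^n$ in place of $\cO_t$ and $\wm$ in place of $\m$. Moreover, if $\lambda\m\mu$, then for all $q,t\in(0,1)$,
\begin{equation}\label{eq:approx}
W_\lambda(x)\geq t^{(n-1)\,d(\lambda,\mu)}\,W_\mu(x)\qquad\text{for all }x\in[0,\infty)^n.
\end{equation}
\end{theorem}

The proofs use the Pieri operator on functions $g:\cP_n\to\R$,
\[
(Tg)(\lambda)=\sum_{a=1}^nA_a(\lambda)\,g(\lambda+\eps_a).
\]
We show that $T$ preserves bounds like those in Theorem~\ref{thm:bounds}, and that its rescaled iterates carry $\xi^\lambda$ to a constant multiple of $\Phi_\lambda(x)$.

\subsection{Adding a box}

\begin{lemma}\label{lem:A}
Let $\nu$ and $\nu+\eps_j$ be in $\cP_n$.
\begin{enumerate}
\item $A_a(\nu+\eps_j)\geq A_a(\nu)$ for all $a\neq j$.
\item If also $\nu+\eps_k\in\cP_n$ with $k>j$, then
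\[
A_a(\nu+\eps_j)\geq A_a(\nu+\eps_k)\quad\text{for }a<j,\qquad
A_a(\nu+\eps_j)\leq A_a(\nu+\eps_k)\quad\text{for }a>k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a$, and put $s_b=w_b(\nu)/w_a(\nu)$ and $\phi(s)=(t-s)/(1-s)$. Then $A_a(\nu)=\prod_{b\neq a}\phi(s_b)$, with nonnegative factors. Adding a box in a row $b\neq a$ replaces $s_b$ by $qs_b$.

(1) The numbers $s_j$ and $qs_j$ lie on the same side of $1$, because $w(\nu)$ and $w(\nu+\eps_j)$ are both strictly increasing. Since $\phi$ decreases on $(0,1)$ and on $(1,\infty)$, we get $\phi(qs_j)\geq\phi(s_j)$.

(2) Put $u=s_j$ and $v=s_k$, so that $u<v$, and let $C\geq0$ be the product of the $\phi(s_b)$ over $b\neq a,j,k$. Using the identity $(t-qs)(1-s)=(t-s)(1-qs)+(1-q)(1-t)s$, we find
\begin{align*}
A_a(\nu+\eps_j)-A_a(\nu+\eps_k)&=C\bigl[\phi(qu)\phi(v)-\phi(u)\phi(qv)\bigr]\\
&=C\,\frac{(1-q)(1-t)(v-u)(quv-t)}{(1-u)(1-qu)(1-v)(1-qv)}.
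\end{align*}
If $a<j$, then $u,qu,v,qv$ all exceed $1$, so this is nonnegative. If $a>k$, then $u<v\leq t$, so it is nonpositive.
\end{proof}

Consider the two sets of pairs in $\cP_n$
\[
\cR_1=\{(\lambda,\mu):\lambda-\mu=\eps_j-\eps_k\text{ for some }j\leq k\},\qquad
\cR_2=\{(\lambda,\mu):\lambda-\mu=\eps_j\text{ for some }j\}.
\]
Note that $\cR_1$ consists of the moves and the diagonal pairs.

\begin{proposition}\label{prop:up}
Let $\cR$ be $\cR_1$ or $\cR_2$. If $g>0$ satisfies $c\leq g(\lambda)/g(\mu)\leq c'$ for all $(\lambda,\mu)\in\cR$, then so does $Tg$.
\end{proposition}

\begin{proof}
Fix $(\lambda,\mu)\in\cR$. It suffices to place nonnegative weights on pairs in $\cR$ so that, for each $a$, the pairs with first entry $\lambda+\eps_a$ have total weight $A_a(\lambda)$, and the pairs with second entry $\mu+\eps_a$ have total weight $A_a(\mu)$. We then sum the assumed inequalities against these weights. Recall that $S=\sum_aA_a(\lambda)$ does not depend on $\lambda$.

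\emph{The case $\cR_2$.} Here $\lambda=\mu+\eps_j$. For $a\neq j$, give weight $A_a(\mu)$ to $(\lambda+\eps_a,\mu+\eps_a)$ and weight $A_a(\lambda)-A_a(\mu)$ to $(\lambda+\eps_a,\lambda)$. Give weight $A_j(\lambda)$ to $(\lambda+\eps_j,\lambda)$. These weights are nonnegative by Lemma~\ref{lem:A}(1). The pairs with second entry $\lambda=\mu+\eps_j$ receive $S-\sum_{a\neq j}A_a(\mu)=A_j(\mu)$ in total, and the other totals are immediate.

\emph{The case $\cR_1$.} For $\lambda=\mu$ use diagonal pairs. Otherwise write $\lambda=\nu+\eps_j$ and $\mu=\nu+\eps_k$ with $j<k$, and let $\kappa=\lambda+\eps_k=\mu+\eps_j$. Put $r_j=r_k=0$, and $r_a=\min(A_a(\lambda),A_a(\mu))$ for $a\neq j,k$. Assign weights as follows:
\[
\begin{array}{lll}
r_a&\text{to }(\lambda+\eps_a,\ \mu+\eps_a)&\text{for all }a,\\[2pt]
A_a(\lambda)-r_a&\text{to }(\lambda+\eps_a,\ \kappa)&\text{for }a\neq k,\\[2pt]
A_a(\mu)-r_a&\text{to }(\kappa,\ \mu+\eps_a)&\text{for }a\neq j,\\[2pt]
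\gamma=A_k(\lambda)+A_j(\mu)+\sum_ar_a-S\quad&\text{to }(\kappa,\ \kappa).&
\end{array}
\]
The pairs with first entry $\kappa$ receive $\gamma+\sum_{a\neq j}(A_a(\mu)-r_a)=A_k(\lambda)$. In the same way, those with second entry $\kappa$ receive $A_j(\mu)$. The other totals are immediate.

By Lemma~\ref{lem:A}(2), the weight in the second line vanishes for $a>k$, and the weight in the third vanishes for $a<j$. So every pair of positive weight lies in $\cR_1$. Finally, Lemma~\ref{lem:A}(1) gives $A_k(\lambda)\geq A_k(\nu)$, $A_j(\mu)\geq A_j(\nu)$, and $r_a\geq A_a(\nu)$ for $a\neq j,k$. Hence $\gamma\geq\sum_aA_a(\nu)-S=0$.
\end{proof}

\subsection{Iterating the Pieri rule}
Write $\operatorname{gap}(\lambda)=\min_{i<n}(\lambda_i-\lambda_{i+1})$. We first record the growth of $P_\lambda(x)=P_\lambda(x;q,t)$ in $\lambda$.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{enumerate}
\item There is a constant $K=K(n,q,t)$ such that, for all $x_1\geq\dots\geq x_n>0$ and $\lambda\in\cP_n$,
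\[
1\leq P_\lambda(x)/x^\lambda\leq K(1+|\lambda|)^{\binom n2}.
\]
\item If $x_1>\dots>x_n>0$, then $P_\lambda(x)/x^\lambda$ is bounded on $\cP_n$, and it has a limit $L(x)\geq1$ as $\operatorname{gap}(\lambda)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound holds because $P_\lambda$ is monic with nonnegative coefficients. For the rest we induct on $n$, starting from $P_\lambda(x_1)=x_1^{\lambda_1}$. Put $\theta_i=\lambda_i-\mu_i\geq0$ and $\hat x=(x_1,\dots,x_{n-1})$. Then \eqref{eq:branch} becomes
\[
\frac{P_\lambda(x)}{x^\lambda}=\sum_\theta\psi_{\lambda/\mu}\,\frac{P_\mu(\hat x)}{\hat x^\mu}\prod_{i<n}\Bigl(\frac{x_n}{x_i}\Bigr)^{\theta_i}.
\]
The function $f$ in \eqref{eq:psi} is continuous and positive on $[0,1]$, and all its arguments there lie in $[0,1]$. So $\psi_{\lambda/\mu}$ is bounded in terms of $n,q,t$. The sum has at most $(1+|\lambda|)^{n-1}$ terms, which gives (1).

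If $x$ is strictly decreasing, the sum is dominated by a convergent geometric series in $\theta$, uniformly in $\lambda$. Fix $\theta$ and let $\operatorname{gap}(\lambda)\to\infty$. Then $\mu$ eventually interlaces $\lambda$, the differences $\mu_i-\mu_{i+1}$ tend to infinity, and $\psi_{\lambda/\mu}\to\prod_{i<n}f(1)/f(q^{\theta_i})$. Dominated convergence gives (2).
\end{proof}

The next step is a ratio limit, obtained by the usual change of measure (Doob transform).

\begin{proposition}\label{prop:limit}
Let $x_1>\dots>x_n>0$ and $g(\lambda)=\xi^\lambda$. For every $\lambda\in\cP_n$,
\[
\lim_{N\to\infty}\frac{(T^Ng)(\lambda)}{e_1(x)^N}=\frac{L(t^\delta)}{L(x)}\,\Phi_\lambda(x).
\]
\end{proposition}

\begin{proof}
Let $T^N(\lambda,\kappa)\geq0$ denote the matrix entries of $T^N$. By \eqref{eq:pieri}, for every point $x'$,
\begin{equation}\label{eq:eigen}
\sum_\kappa T^N(\lambda,\kappa)\,\Phi_\kappa(x')=e_1(x')^N\,\Phi_\lambda(x').
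\end{equation}
Hence $p_N(\kappa)=T^N(\lambda,\kappa)\Phi_\kappa(x)\big/\bigl(e_1(x)^N\Phi_\lambda(x)\bigr)$ is a probability distribution on $\cP_n$, and
\[
\frac{(T^Ng)(\lambda)}{e_1(x)^N}=\Phi_\lambda(x)\sum_\kappa p_N(\kappa)\,h(\kappa),\qquad
h(\kappa)=\frac{\xi^\kappa}{\Phi_\kappa(x)}=\frac{x^\kappa}{P_\kappa(x)}\cdot\frac{P_\kappa(t^\delta)}{(t^\delta)^\kappa}.
\]
By Lemma~\ref{lem:growth}, $h$ is bounded and tends to $L(t^\delta)/L(x)$ as $\operatorname{gap}(\kappa)\to\infty$. So it suffices to show that each difference $\kappa_i-\kappa_{i+1}$ tends to infinity in probability under $p_N$.

Choose $s>1$ with $s^2<x_i/x_{i+1}$. Let $x'$ be obtained from $x$ by replacing $(x_i,x_{i+1})$ with $(x_i/s,\,sx_{i+1})$. Then $x'$ is decreasing and $e_1(x')<e_1(x)$. With $K'=\sup_\kappa P_\kappa(x)/x^\kappa<\infty$, Lemma~\ref{lem:growth} gives
\[
s^{-(\kappa_i-\kappa_{i+1})}=\frac{(x')^\kappa}{x^\kappa}\leq K'\,\frac{\Phi_\kappa(x')}{\Phi_\kappa(x)}.
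\]
Therefore, by \eqref{eq:eigen},
\[
\sum_\kappa p_N(\kappa)\,s^{-(\kappa_i-\kappa_{i+1})}\leq K'\,\frac{\Phi_\lambda(x')}{\Phi_\lambda(x)}\Bigl(\frac{e_1(x')}{e_1(x)}\Bigr)^N\longrightarrow0.
\]
This proves the required convergence in probability.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
By continuity we may assume $x_1>\dots>x_n$. Let $g(\lambda)=\xi^\lambda$. On $\cR_1$ the ratio $g(\lambda)/g(\mu)$ equals $\xi_j/\xi_k$ for some $j\leq k$, and on $\cR_2$ it equals some $\xi_j$. So $g$ satisfies the bounds in (1) and (2), with exponent $1$, on $\cR_1$ and $\cR_2$ respectively. By Proposition~\ref{prop:up} the same is true of every $T^Ng$. By Proposition~\ref{prop:limit} it is then true of $\lambda\mapsto\Phi_\lambda(x)$. To finish, multiply along a chain of $d$ moves in case (1), and along a chain of $d$ single-box additions in case (2).
\end{proof}

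\begin{proof}[Proof of Theorem~\ref{thm:regions}]
The three conditions on $x$ say respectively that $\xi$ is weakly decreasing, that $\xi$ is weakly increasing, and that $\xi_1\geq\dots\geq\xi_n\geq1$. Their sufficiency follows from Theorem~\ref{thm:bounds}, together with Lemma~\ref{lem:moves}(2) for the third.

For necessity, Lemma~\ref{lem:growth}(1) shows that $\Phi_{N\lambda}(x)^{1/N}\to\xi^\lambda$ as $N\to\infty$. Both orders are preserved by dilation. So an inequality between $\Phi_\lambda(x)$ and $\Phi_\mu(x)$ for all comparable pairs forces the same inequality between $\xi^\lambda$ and $\xi^\mu$. Now take pairs with $\lambda-\mu=\eps_i-\eps_{i+1}$, and in (3) also a pair with $\lambda-\mu=\eps_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
We have $W_\lambda(x)=\Phi_\lambda(x)/\Phi_\lambda(\one)$. Let $\lambda\m\mu$. Theorem~\ref{thm:regions}(2) applies at the point $\one$ and gives $\Phi_\lambda(\one)\leq\Phi_\mu(\one)$. Hence, for $x_1\geq\dots\geq x_n>0$,
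\[
\frac{W_\lambda(x)}{W_\mu(x)}\geq\frac{\Phi_\lambda(x)}{\Phi_\mu(x)}\geq\Bigl(\min_{a\leq b}\,t^{b-a}\frac{x_a}{x_b}\Bigr)^{d(\lambda,\mu)}.
\]
The minimum equals $1$ on $\cO_t$, and it is always at least $t^{n-1}$. This proves $(3)\Rightarrow(1)$ and, by symmetry and continuity, \eqref{eq:approx}.

Next let $\lambda\supseteq\nu$, $d=|\lambda|-|\nu|$ and $x\in\cO_t\cap[1,\infty)^n$. Then $\min_a\xi_a=x_nt^{1-n}\geq t^{1-n}$. Applying Theorem~\ref{thm:bounds}(2) at $x$ and at $\one$ gives
\[
\frac{\Phi_\lambda(x)}{\Phi_\nu(x)}\geq t^{(1-n)d}\geq\frac{\Phi_\lambda(\one)}{\Phi_\nu(\one)},
\]
that is, $W_\lambda(x)\geq W_\nu(x)$. With Lemma~\ref{lem:moves}(2), this proves $(3)\Rightarrow(1)$ in the weak version.

The implication $(1)\Rightarrow(2)$ is trivial. Assume (2) in either version. For $1\leq k\leq n$ and $s\geq1$, multiply the first $k$ coordinates of $t^{1-n}t^\delta$ by $s$. The resulting point lies in $\cO_t\cap[1,\infty)^n$. At this point $W_\lambda$ is a polynomial in $s$ of degree $\lambda_1+\dots+\lambda_k$ with positive leading coefficient, and likewise for $W_\mu$. Letting $s\to\infty$ gives $\lambda\wm\mu$. If the inequality holds on all of $\cO_t$, then evaluating at $s\,t^\delta$ with $s\to0$ also gives $|\lambda|\leq|\mu|$, so $\lambda\m\mu$.
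\end{proof}

\begin{remark}
To remove the power of $t$ from \eqref{eq:approx} by this method, one would need to control the weights $A_a(\lambda)\Phi_{\lambda+\eps_a}(\one)/\Phi_\lambda(\one)$. We know no product formula for them. Inequalities of a similar kind for Hall--Littlewood polynomials at $\one$ are conjectured in \cite[Section 2.1]{BG}.
\end{remark}

\section{Macdonald polynomial differences and the Muirhead semiring}

Parts (1) and $(2')$ of \cite[Conjecture 5]{CKS} assert that, for $\lambda\m\mu$, the difference $W_\lambda-W_\mu$ lies in $\cM_S(\kp)$, and in $\cM_S(\R_{\geq0})$ for each choice of $q,t\in(0,1)$. Both hold for $n=2$, by \cite[Theorem 5.5]{CKS}. We show that both fail for $n=3$.

\begin{theorem}\label{thm:counter}
Let $n=3$, $\lambda=(4,2,0)$ and $\mu=(4,1,1)$, so that $\lambda\m\mu$. For each $t\in[\frac34,1)$ and all sufficiently small $q>0$,
\[
W_\lambda-W_\mu\notin\cM_S(\R_{\geq0}).
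\]
With $q,t$ as indeterminates, $W_\lambda-W_\mu\notin\cM_S(\kp)$.
\end{theorem}

\subsection{A separating functional}
For $\alpha\in\Z_{\geq0}^3$ put $\bar\alpha_i=\alpha_i-|\alpha|/3$ and
\[
\chi(\alpha)=\tfrac12\sum_i\bar\alpha_i^2+\tfrac13\sum_i\bar\alpha_i^3 .
\]
For a symmetric polynomial $F=\sum_\alpha F_\alpha x^\alpha$ in three variables, define
\[
D(F)=\sum_\alpha F_\alpha\,\chi(\alpha),\qquad \Psi(F)=D(F)+6F_{(4,2,0)}.
\]
Symmetry gives $\sum_\alpha F_\alpha\bar\alpha_i=0$ for each $i$. So when $\chi(\alpha+\beta)$ is expanded, the mixed terms contribute nothing to $D(FG)$, and
\begin{equation}\label{eq:leibniz}
D(FG)=D(F)\,G(\one)+F(\one)\,D(G).
\end{equation}
Also $D(M_\nu)=\chi(\nu)$. Let $(\nu,\eta)$ be a move with $\nu-\eta=\eps_j-\eps_k$, and let $l$ be the third index. Since $\frac13\sum_i\bar\alpha_i^3=\bar\alpha_1\bar\alpha_2\bar\alpha_3$, a direct calculation gives
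\begin{equation}\label{eq:Dmove}
D(M_\nu-M_\eta)=(\nu_j-\nu_k-1)(1-\bar\nu_l),\qquad\text{where }\nu_j-\nu_k\geq2.
\end{equation}

\begin{lemma}\label{lem:Psi}
Let $F\in\cM_S(\R_{\geq0})$ be homogeneous of degree $6$ in three variables. Suppose that $F(\one)=0$ and that no monomial of $F$ is lexicographically larger than $x_1^4x_2^2$. Then $\Psi(F)\geq0$.
\end{lemma}

\begin{proof}
Write $F$ as a combination, with positive coefficients, of products $G$ of degree $6$. By Lemma~\ref{lem:moves} we may take every factor to be some $M_\nu$, or $M_\nu-M_\eta$ for a move $(\nu,\eta)$. Each $G$ has a difference among its factors, since otherwise $G(\one)=1$ and $F(\one)>0$.

Each $G$ has a positive lexicographic leading coefficient, so the largest of the leading monomials cannot cancel. Hence no $G$ contains a monomial larger than $x_1^4x_2^2$, and $G_{(4,2,0)}\geq0$. It remains to check that $\Psi(G)\geq0$ when $D(G)<0$.

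If $G$ has two or more difference factors, then $D(G)=0$ by \eqref{eq:leibniz}. So suppose $G$ has exactly one, say $M_\nu-M_\eta$ with $|\nu|\leq6$. Then $D(G)$ is given by \eqref{eq:Dmove}, and it is negative only if $\bar\nu_l>1$. This is impossible for $l=3$, as $\bar\nu_3\leq0$. For $l=2$ it would force $\nu_2>\frac23\nu_2+1$, and so $|\nu|\geq8$. Thus $l=1$ and $\nu_2\geq\nu_3+2$. This leaves
\[
\nu=(2,2,0),\ (3,3,0),\ (3,2,0),\ (4,2,0),\qquad\text{with }\bar\nu_1=\tfrac23,\ 1,\ \tfrac43,\ 2\text{ respectively}.
\]
Only the last two have $\bar\nu_1>1$. If $\nu=(3,2,0)$, then $G=M_{(1,0,0)}(M_{(3,2,0)}-M_{(3,1,1)})$ and $\Psi(G)=-\frac13+\frac13=0$. If $\nu=(4,2,0)$, then $G=M_{(4,2,0)}-M_{(4,1,1)}$ and $\Psi(G)=-1+1=0$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first compute at $q=0$, where $P_\lambda$ is the Hall--Littlewood polynomial. Put $s=1-t$. The branching rule \eqref{eq:branch} gives
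\begin{align*}
P_{420}&=m_{420}+s\,m_{411}+s\,m_{330}+s(1+s)\,m_{321}+s(3-s+s^2)\,m_{222},\\
P_{411}&=m_{411}+s\,m_{321}+s^2\,m_{222}.
\end{align*}
The values we need are
\[
\begin{array}{c|ccccc}
\nu&420&411&330&321&222\\\hline
m_\nu(\one)&6&3&3&6&1\\
\Psi(M_\nu)&5&5&1&1&0
\end{array}
\]
Therefore
\[
\Psi(W_{420}-W_{411})=\frac{30+24s+6s^2}{6+15s+5s^2+s^3}-\frac{15+6s}{3+6s+s^2}
=\frac{3s\,(5s^2+9s-3)}{(6+15s+5s^2+s^3)(3+6s+s^2)}.
\]
This is negative for $0<s\leq\frac14$. By continuity in $q$, for each $t\in[\frac34,1)$ it stays negative for all small $q>0$. The polynomial $W_{420}-W_{411}$ is homogeneous of degree $6$, vanishes at $\one$, and has no monomial above $x_1^4x_2^2$. So Lemma~\ref{lem:Psi} proves the first assertion.

Finally, the set of $(q,t)\in(0,1)^2$ at which $\Psi(W_{420}-W_{411})<0$ is open and nonempty. An expression over $\kp$ has finitely many coefficients, so it could be specialized at a point of this set that avoids their poles. That would contradict Lemma~\ref{lem:Psi}.
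\end{proof}

\begin{remark}
Theorem~\ref{thm:counter} rules out a certificate, and it does not contradict the inequality \eqref{eq:CKS}. It does show that a proof of \eqref{eq:CKS} on the whole orthant cannot go through membership in the Muirhead semiring, as the two-variable proof in \cite{CKS} does.
\end{remark}

\end{document}
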